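\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\newcommand{\e}{\varepsilon}
\newcommand{\slower}{\underline{s}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\oI}{\overline{\mathbf{I}}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bs}{\mathbf{\Sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\NSA}{NSA}

\title{Sofic dimension by counting in ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Dykema, Kerr and Pichot: sofic
dimension is an orbit equivalence invariant, and it satisfies an additivity
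formula for free products amalgamated over an amenable subrelation. We identify
sofic dimension with the coarse pseudofinite dimension of a set of exact models
in an ultraproduct. Each theorem then follows by computing the fibers of a
projection.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the sofic dimension, an invariant of probability measure
preserving (pmp) dynamics that Dykema, Kerr and Pichot \cite{DKP1} defined by
counting finite approximations. If $F$ is a finite set of partial
transformations in a pmp equivalence relation, then the number of good
imitations of $F$ by partial permutations of $d$ points is roughly $d^{s(F)d}$.
The precise definitions are in Section~\ref{S-def}. We reprove the two main
theorems of \cite{DKP1} under their original hypotheses.

\begin{theorem}\label{th1}
All finite dynamical generating sets of a pmp equivalence relation $R$ have the
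same sofic dimension. Their common value $s(R)$ is therefore an invariant of
orbit equivalence.
\end{theorem}

The second theorem is the counterpart of Gaboriau's formula for the cost
\cite{Gab}.

\begin{theorem}\label{th2}
Let $R=R_1*_{R_3}R_2$ be a pmp equivalence relation, with $R_3$ amenable, and
let $D$ be a fundamental domain for the finite classes of $R_3$. If $R_1$ and
$R_2$ are $s$-regular, then so is $R$, and
\[
s(R)=s(R_1)+s(R_2)-1+\mu(D).
\]
\end{theorem}

\begin{remark}
We also prove the variants given in \cite{DKP1}. Theorem~\ref{th1} holds for the
lower dimension $\slower$ and for the ultrafilter dimensions $s_\omega$. The
formula of Theorem~\ref{th2} holds for $s_\omega$ as soon as $R_1$ and $R_2$ are
dynamically finitely generated. See Theorems~\ref{T-inv} and~\ref{T-free}.
\end{remark}

The method is to pass to the limit before counting. In an ultraproduct,
approximations of $F$ become exact models, and $s_\omega(F)$ is the dimension of
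the set of models, for a notion of dimension that adds along fibers.
Theorem~\ref{th1} holds because forgetting redundant generators is a surjection
with fibers of dimension zero. For Theorem~\ref{th2}, consider the triples made
of a model of $R_1$, a model of $R_2$, and a permutation that glues them into a
model of $R$. Two given models have a $\mu(D)$-dimensional set of gluings, and
counting the triples in two ways gives
\[
s_\omega(R)+1=s_\omega(R_1)+s_\omega(R_2)+\mu(D).
\]
This one count replaces the separate upper and lower estimates for $s(R)$ in
\cite{DKP1}. It needs no covering numbers, no quantitative continuity or
linearity of microstates, no construction of microstates from normal forms, and
no concentration of measure. Apart from basic facts on countable Borel
equivalence relations and ultraproducts, the only result we quote is the
Connes--Feldman--Weiss theorem.

We now describe earlier work and what we take from it. After \cite{DKP1}, the
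same authors proved invariance for groupoids, and free product formulas for
groups and for actions \cite{DKP2}. Graham and Pichot deduced a groupoid formula
from Theorem~\ref{th2} in \cite{GP1}, and placed Theorem~\ref{th1} in a general
framework in \cite{GP2}. From \cite{DKP1} we keep two ideas: small Hamming balls
are negligible in the count, and models can be glued by a random permutation
that respects a finite subrelation of $R_3$. The second goes back to the work of
Voiculescu \cite{Voi} and Brown, Dykema and Jung \cite{BDJ} on free entropy.

The dimension we use, and its additivity, are due to Hrushovski \cite{Hru}; see
also \cite[Section~2]{BB}. Measuring the set of conjugations that put given
microstates in a prescribed joint position is the idea behind the orbital free
entropy of Hiai, Miyamoto and Ueda \cite{HMU}. Embeddings of equivalence
relations in ultraproducts are studied by P\u{a}unescu \cite{Pau}, who also
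conjugates embeddings of a hyperfinite relation by means of matrix units, and by
Cordeiro \cite{Cor}. Lemma~\ref{L-match} is a weak form of the asymptotic
freeness of random permutations \cite{Nica,CD}, proved by the path exposure
argument familiar from random regular graphs \cite{BS}. Our contribution is the
reduction of both theorems to fiber computations. The lemmas we need are all
proved below.

\section{Sofic dimension, generation and regularity}\label{S-def}

Let $R$ be a pmp equivalence relation with countable classes on a standard
probability space $(X,\mu)$. Null sets are ignored. We write $\bb R$ for the
inverse monoid of measurable partial bijections with graph in $R$. A subset of
$X$ is identified with its identity map, so that $s^{-1}s$ is the domain of $s$
and $1-s^{-1}s$ is the complement of that domain. Two elements are
\emph{orthogonal}, written $s\perp t$, if they have disjoint domains and
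disjoint ranges. Their union is then denoted by $s+t$.

Let $\tau(s)$ be the measure of the set of fixed points of $s$. Let $|s-t|$ be
the measure of the set where $s$ and $t$ differ, including the points where
exactly one of them is defined. This is a separable metric. Products distribute
over orthogonal sums, $\tau$ is additive on such sums, $\tau(st)=\tau(ts)$, and
\begin{gather}
\begin{gathered}
|st-s't'|\le |s-s'|+|t-t'|,\\
|s^{-1}-t^{-1}|\le 2|s-t|,\qquad |\tau(s)-\tau(t)|\le |s-t|,
\end{gathered}\label{E-lip}\\
|s-t|=\tau(s^{-1}s)+\tau(t^{-1}t)-\tau(s^{-1}st^{-1}t)-\tau(s^{-1}t),
\label{E-dist}\\
s\perp t\iff \tau(s^{-1}st^{-1}t)=\tau(ss^{-1}tt^{-1})=0.\label{E-orth}
\end{gather}
For the full relation on $\{1,\dots,d\}$ with the uniform measure, we write
$\bb d$ for the monoid, $\tr$ for the trace, and $[d]$ for the group of
permutations.

For a finite set $F\subset\bb R$, put $F_\pm=F\cup F^{-1}\cup\{1\}$. Let
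$\bs F_\pm^n$ be the finite set of orthogonal sums of products of $n$ elements
of $F_\pm$. The increasing union $W(F)=\bigcup_n\bs F_\pm^n$ is stable under
products, inverses and orthogonal sums. The next two definitions are those of
\cite{DKP1}.

\begin{definition}
Let $\SA(F,n,\delta,d)$ be the set of \emph{microstates}: maps
$\varphi\colon\bb R\to\bb d$ with $\varphi(1)=1$ such that
\[
|\varphi(st)-\varphi(s)\varphi(t)|<\delta
\quad\text{and}\quad
|\tr\varphi(s)-\tau(s)|<\delta
\]
whenever $s,t,st\in\bs F_\pm^n$. Let $\NSA(F,n,\delta,d)$ be the number of their
restrictions to $F$. The \emph{sofic dimension} of $F$ is
\[
s(F)=\inf_{n,\delta}\ \limsup_{d\to\infty}
\frac{\log\NSA(F,n,\delta,d)}{d\log d},
\]
with $\log 0=-\infty$. Using the lower limit instead defines $\slower(F)$, and
using the limit along a nonprincipal ultrafilter $\omega$ defines $s_\omega(F)$.
\end{definition}

Deleting $1$ from $F$ changes none of these numbers.

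\begin{definition}
The set $F$ is a \emph{dynamical generating set} if $W(F)$ is dense in $\bb R$.
The relation $R$ is \emph{dynamically finitely generated} if it has a finite
such set, and \emph{$s$-regular} if it has one with $\slower(F)=s(F)$.
\end{definition}

The first lemma allows us to work with $s_\omega$ alone.

\begin{lemma}\label{L-omega}
We have $\slower(F)=\inf_\omega s_\omega(F)$ and $s(F)=\max_\omega s_\omega(F)$.
\end{lemma}

\begin{proof}
Put $a_k(d)=\log\NSA(F,k,1/k,d)/(d\log d)$. This is nonincreasing in $k$, and
the pairs $(k,1/k)$ suffice to compute the infimum over $(n,\delta)$. A lower
limit is the least ultrafilter limit, so the first formula is an exchange of two
infima. Clearly $s_\omega(F)\le s(F)$. If $s(F)>-\infty$, choose
$d_1<d_2<\cdots$ with $a_k(d_k)>s(F)-1/k$. Any nonprincipal $\omega$ containing
$\{d_1,d_2,\dots\}$ has $\lim_\omega a_j\ge s(F)$ for all $j$.
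\end{proof}

\begin{lemma}\label{L-join}
Suppose $R$ is generated by dynamically finitely generated subrelations $R_1$
and $R_2$. Then these have finite dynamical generating sets $F_1$ and $F_2$
whose union is a dynamical generating set of $R$.
\end{lemma}

\begin{proof}
Start with any finite dynamical generating sets $F_i$, and add the elements
$1-s^{-1}s$ for $s\in(F_i)_\pm$. Put $W=W(F_1\cup F_2)$. The property
$1-w^{-1}w\in W$ holds when $w$ is an old or new generator or the inverse of
one. It passes to products and orthogonal sums, because
\begin{align*}
1-(vw)^{-1}vw&=(1-w^{-1}w)+w^{-1}(1-v^{-1}v)w,\\
1-(v+w)^{-1}(v+w)&=(1-v^{-1}v)(1-w^{-1}w).
\end{align*}
So it holds for all $w\in W$. If $v,w\in W$ approximate orthogonal elements
$s,t$, then $v+(1-vv^{-1})w(1-v^{-1}v)\in W$ approximates $s+t$. The closure of
$W$ is thus stable under orthogonal sums as well as products, and it contains
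$\bb{R_1}$ and $\bb{R_2}$. Each $R_i$ is a countable union of graphs of elements
of $\bb{R_i}$. Hence every element of $\bb R$ is a countable orthogonal sum of
products of elements of $\bb{R_1}\cup\bb{R_2}$, and lies in the closure of $W$.
\end{proof}

\section{Preliminary lemmas on ultraproducts}

Fix a nonprincipal ultrafilter $\omega$. From now on, limits in $d$, the
notation $o(d)$ and the phrase ``almost all $d$'' refer to $\omega$.

For finite sets $Y_d$, the ultraproduct $Y=\prod_\omega Y_d$ consists of the
sequences $(y_d)$ with $y_d\in Y_d$ for almost all $d$, modulo equality for
almost all $d$. A subset $A=\prod_\omega A_d$, with $A_d\subset Y_d$, is called
\emph{internal}, and we set
\[
\dim A=\lim_{d}\frac{\log|A_d|}{d\log d}.
\]
We only consider ambient sets with $\dim Y<\infty$.

Nonempty internal sets $Z_1\supset Z_2\supset\cdots$ always have a common point:
take $y_d\in Z_{1,d}\cap\dots\cap Z_{k,d}$ with $k\le d$ as large as possible.
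This property is called \emph{saturation}. The intersection $Z$ of a decreasing
sequence of internal sets $Z_k$ is called \emph{$\wedge$-internal}, and we set
\[
\dim Z=\inf_k\dim Z_k .
\]
By saturation, applied to the sets $Z_k\setminus A$, every internal set
$A\supset Z$ contains some $Z_k$. So $\dim Z$ is well defined and monotone in
$Z$. It is $-\infty$ if $Z$ is empty and nonnegative otherwise, and it is
additive on Cartesian products.

For example, the solutions of countably many equations $\lim_d f_{j,d}(y_d)=0$
form a $\wedge$-internal set, with
\begin{equation}\label{E-zero}
Z_{k,d}=\{y\in Y_d : |f_{j,d}(y)|<1/k\text{ for all }j\le k\}.
\end{equation}

\begin{lemma}\label{L-fiber}
Let $Z\subset Y\times Y'$ be $\wedge$-internal. Its projection $P\subset Y$ is
$\wedge$-internal. If the fiber $Z^y$ has the same dimension $c\ge0$ for all
$y\in P$, then $\dim Z=\dim P+c$.
\end{lemma}

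\begin{proof}
Write $Z=\bigcap Z_k$ as above and let $P_k$ be the projection of $Z_k$.
Saturation in the fibers gives $P=\bigcap P_k$. For a real number $b$, consider
the decreasing internal sets
\[
H_k=\prod\nolimits_\omega\{y\in Y_d : |Z_{k,d}^y|\ge d^{bd}\}.
\]
If $b<c$, then $P\subset H_k$, so $\dim Z_k\ge\dim H_k+b\ge\dim P+b$ for all
$k$. If $b>c$, then $\bigcap H_k$ is empty. By saturation $H_k$ is empty for
large $k$, and then $\dim Z_k\le\dim P_k+b$. Let $k\to\infty$ and $b\to c$.
\end{proof}

Put $\bI=\prod_\omega\bb d$ and $\bS=\prod_\omega[d]$, so that $\dim\bS=1$.
Taking limits defines a trace and a pseudometric on $\bI$. Let $\oI$ be the
quotient by distance zero, which is the usual complete metric ultraproduct, and
write $\bar s$ for the class of $s$. We count in $\bI$ and do algebra in $\oI$.
An element of $\bb d$ has at most $2^d(d+1)^{\e d}$ elements within distance
$\e$ of it. Hence
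\begin{equation}\label{E-class}
\text{every fiber of }\bI\to\oI\text{ has dimension }0 .
\end{equation}

Products and inverses pass to $\oI$ by \eqref{E-lip}. Take \eqref{E-orth} as the
definition of orthogonality in $\oI$. Finitely many pairwise orthogonal elements
have pairwise orthogonal representatives, obtained by deleting $o(d)$ points, so
they have a sum. The rules of Section~\ref{S-def} hold in $\oI$ by passage to
the limit. Also $sts=s$ says that $t$ extends $s^{-1}$, so
\begin{equation}\label{E-inv}
sts=s\ \text{ and }\ tst=t\quad\Longrightarrow\quad t=s^{-1}.
\end{equation}

An \emph{embedding} is a unital, multiplicative, trace-preserving map
$\Phi\colon\bb R\to\oI$. It preserves inverses by \eqref{E-inv}, hence distances
and orthogonality by \eqref{E-dist} and \eqref{E-orth}. It also preserves
orthogonal sums. Indeed, $(s+t)s^{-1}s=s$ shows that $\Phi(s+t)$ extends
$\Phi(s)$, it likewise extends $\Phi(t)$, and its domain has the same measure as
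that of $\Phi(s)+\Phi(t)$.

It is convenient to let $F$ be a finite tuple, possibly with repetitions. A
\emph{model} of $F$ is a tuple $\sigma$ in $\bI$, of the same length, such that
\[
\tr w(\sigma)=\tau(w(F))
\]
for every word $w$, reduced or not, in the coordinates and their inverses. The
set $M(F)$ of models is $\wedge$-internal and is invariant under conjugation by
$\bS$. We say that $\Phi$ \emph{extends} $\sigma$ if $\Phi(F)=\bar\sigma$. A
tuple that extends to an embedding is clearly a model.

\begin{lemma}\label{L-ext}
If $F$ is dynamically generating, every model of $F$ extends to a unique
embedding.
\end{lemma}

\begin{proof}
Let $\sigma$ be a model, and let $s=\sum_jv_j(F)\in W(F)$ be an orthogonal sum
of words. The $v_j(\bar\sigma)$ are pairwise orthogonal by \eqref{E-orth}, and
we are forced to set $\Phi(s)=\sum_jv_j(\bar\sigma)$. For two such sums $s$ and
$t$, the right side of \eqref{E-dist} expands into a signed sum of traces of
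words, which are the same for $F$ and for $\sigma$. Hence
$|\Phi(s)-\Phi(t)|=|s-t|$, so $\Phi$ is well defined and isometric on $W(F)$. It
is unital, multiplicative and trace-preserving. By density, completeness and
\eqref{E-lip}, it extends uniquely to an embedding.
\end{proof}

\begin{lemma}\label{L-dim}
If $F$ is a finite dynamical generating set and $1\notin F$, then
$s_\omega(F)=\dim M(F)$.
\end{lemma}

\begin{proof}
Let $\Omega_{k,d}$ be the set of restrictions to $F$ of elements of
$\SA(F,k,1/k,d)$, and put $\Omega_k=\prod_\omega\Omega_{k,d}$. By definition
$s_\omega(F)=\inf_k\dim\Omega_k$, so we must show that $\bigcap\Omega_k=M(F)$.

Let $\sigma\in\bigcap\Omega_k$. Extend $\sigma_d$ to some
$\varphi_d\in\SA(F,k_d,1/k_d,d)$, with $k_d\le d$ as large as possible. Then
$\lim_dk_d=\infty$, so the $\varphi_d$ define a unital, multiplicative,
trace-preserving map $W(F)\to\oI$. By \eqref{E-inv} it sends $w(F)$ to
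$w(\bar\sigma)$ for every word $w$. Hence $\sigma$ is a model.

Conversely, let $\sigma$ be a model and $\Phi$ its extension. Represent each
$\Phi(s)$ by a sequence $(\varphi_d(s))$, using $\sigma$ on $F$ and the identity
at $1$. Since $\bs F_\pm^k$ is finite, $\varphi_d\in\SA(F,k,1/k,d)$ for almost
all $d$. So $\sigma\in\Omega_k$ for every $k$.
\end{proof}

\section{Orbit equivalence invariance}

\begin{theorem}\label{T-inv}
Each of $s$, $\slower$ and $s_\omega$ takes the same value on all finite
dynamical generating sets of $R$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{L-omega} and~\ref{L-dim}, it suffices to show that
$\dim M(E)=\dim M(F)$ for dynamically generating tuples $E$ and $F$. Consider
the concatenation $(F,E)$ and the projection $M(F,E)\to M(F)$. Let
$\sigma\in M(F)$ have extension $\Phi$. By Lemma~\ref{L-ext}, a pair
$(\sigma,\rho)$ is a model exactly when it extends to an embedding, and that
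embedding must be $\Phi$. So the fiber over $\sigma$ is
$\{\rho:\bar\rho=\Phi(E)\}$. It is nonempty and has dimension $0$ by
\eqref{E-class}. Lemma~\ref{L-fiber} gives $\dim M(F,E)=\dim M(F)$, and the same
argument applies to $E$.
\end{proof}

We denote the common values by $s(R)$, $\slower(R)$ and $s_\omega(R)$. Thus
$s_\omega(R)=\dim M(F)$ for every dynamically generating tuple $F$. An orbit
equivalence carries dynamical generating sets to dynamical generating sets and
microstates to microstates, so Theorem~\ref{th1} follows.

\section{Towers and random matchings}

Let $R_3$ be an amenable pmp equivalence relation on $(X,\mu)$. Let $D$ meet
each finite class once and miss the infinite classes, so that
$\mu(D)=\int|[x]_{R_3}|^{-1}\,d\mu(x)$. The Connes--Feldman--Weiss theorem
\cite{CFW} states that, up to a null set, $R_3$ is the union of an increasing
sequence of Borel subrelations with finite classes.

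A \emph{tower system} consists of finitely many nonnull sets $B_\alpha$ and
elements $t_{\alpha j}\in\bb{R_3}$, $1\le j\le h_\alpha$, such that
$t_{\alpha j}$ has domain $B_\alpha$, $t_{\alpha1}$ is the identity on
$B_\alpha$, and the ranges of all the $t_{\alpha j}$ partition $X$. Its
\emph{base} is $B=\bigcup B_\alpha$, and its \emph{matrix units} are the
elements $t_{\alpha j}t_{\alpha l}^{-1}$.

\begin{lemma}\label{L-tower}
For every finite $K\subset\bb{R_3}$ and $\e>0$ there is a tower system such that
$|\mu(B)-\mu(D)|<\e$ and each element of $K$ is at distance less than $\e$ from
an orthogonal sum of matrix units.
\end{lemma}

\begin{proof}
For a subrelation $S$ with finite classes and $a\in K$, let $a_S$ be the
restriction of $a$ to $\{x:(x,ax)\in S\}$. A fundamental domain of $S$ has
measure $\int|[x]_S|^{-1}\,d\mu(x)$. As $S$ increases to $R_3$, this measure
tends to $\mu(D)$ and $a_S$ tends to $a$. Fix $S$ for which all these errors are
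less than $\e/2$.

Number the points of each $S$-class using a Borel linear order on $X$. The
\emph{type} of a class records its size $h$ and the partial permutations of
$\{1,\dots,h\}$ induced by the $a_S$, $a\in K$. For each type $\alpha$, let
$B_\alpha$ be the set of first points of classes of that type, and let
$t_{\alpha j}$ send the first point to the $j$-th. On the classes of type
$\alpha$, each $a_S$ is a sum of matrix units. There are countably many types.
Keep finitely many nonnull ones that cover all of $X$ but measure less than
$\e/2$, and make the remainder, unless it is null, a single tower of height one.
\end{proof}

The next lemma is purely finite. Let $V_1$ and $V_2$ be finite sets, each
partitioned into ordered subsets called \emph{columns}, of size at most $h$.
Each column has a type, which determines its size. Assume that each type occurs
equally often in $V_1$ and in $V_2$, and at least $m$ times. A \emph{matching}
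is a bijection $g\colon V_2\to V_1$ that maps each column, in order, onto a
column of the same type.

\begin{lemma}\label{L-match}
Let $n$ be even with $2\le n<m$. For $1\le j\le n$, let $c_j$ be a partial
permutation of $V_1$ if $j$ is odd and of $V_2$ if $j$ is even. Suppose that no
$c_j$ sends a point into its own column. Then, for each $x\in V_1$ and a
uniformly random matching $g$, the probability that $x$ is fixed by
\[
c_1(gc_2g^{-1})\cdots c_{n-1}(gc_ng^{-1})
\]
is at most $n^2h/(m-n)$.
\end{lemma}

\begin{proof}
Follow the path of $x$ for as long as it is defined. It has at most $n$ steps,
each of which applies $g^{\pm1}$ and then some $c_j$. When $g^{\pm1}$ is
applied, reveal the pair of matched columns involved. Call a step \emph{bad} if
it ends in a revealed column. The first step reveals the column of $x$, so if
$x$ is fixed then the last step is bad.

Consider a step with no bad step before it. It starts in an unrevealed column.
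Given what has been revealed, $g^{\pm1}$ therefore leads to a point uniformly
distributed on a set of size at least $m-n$. The map $c_j$ does not keep this
point in the column just revealed. Being injective, it sends at most $nh$ points
into the columns revealed earlier. So the step is bad with conditional
probability at most $nh/(m-n)$. Sum over the $n$ steps.
\end{proof}

\section{The formula for amalgamated products}

Recall from \cite[D\'efinition~IV.6]{Gab} the meaning of $R=R_1*_{R_3}R_2$. We
have $R_3\subset R_1\cap R_2$, the relations $R_1$ and $R_2$ generate $R$, and
outside a null set there is no chain $x_0,x_1,\dots,x_n=x_0$ with $n\ge2$ whose
consecutive pairs lie alternately in $R_1\setminus R_3$ and $R_2\setminus R_3$.
Call $(a_1,\dots,a_n)$ \emph{reduced} if $n\ge 2$ is even, $a_j\in\bb{R_1}$ for
odd $j$, $a_j\in\bb{R_2}$ for even $j$, and the graph of each $a_j$ is disjoint
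from $R_3$. Then $\tau(a_1\cdots a_n)=0$ for every reduced sequence.

\begin{theorem}\label{T-free}
Let $R=R_1*_{R_3}R_2$, with $R_1$ and $R_2$ dynamically finitely generated and
$R_3$ amenable. Then $R$ is dynamically finitely generated, and for every
$\omega$
\[
s_\omega(R)=s_\omega(R_1)+s_\omega(R_2)-1+\mu(D).
\]
\end{theorem}

By Lemma~\ref{L-omega}, this gives
\begin{align*}
\slower(R_1)+\slower(R_2)-1+\mu(D)&\le\slower(R)\\
&\le s(R)\le s(R_1)+s(R_2)-1+\mu(D),
\end{align*}
and Theorem~\ref{th2} follows.

Theorem~\ref{T-free} rests on two lemmas. The first recognizes the models of
$R$, and the second counts the gluings. Fix $F_1$ and $F_2$ as in
Lemma~\ref{L-join}, viewed as tuples, so that $F=(F_1,F_2)$ dynamically
generates $R$. Call a pair of embeddings $\Phi_i\colon\bb{R_i}\to\oI$
\emph{free} if
\begin{enumerate}
\item[(A)] $\Phi_1(a)=\Phi_2(a)$ for all $a\in\bb{R_3}$, and
\item[(B)] $\tr\big(\Phi_1(a_1)\Phi_2(a_2)\cdots\Phi_1(a_{n-1})\Phi_2(a_n)\big)=0$
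for all reduced sequences $(a_1,\dots,a_n)$.
\end{enumerate}

\begin{lemma}\label{L-free}
Let $\sigma_i\in M(F_i)$ have extension $\Phi_i$, for $i=1,2$. Then
$(\sigma_1,\sigma_2)\in M(F)$ if and only if $(\Phi_1,\Phi_2)$ is free.
\end{lemma}

\begin{proof}
If $(\sigma_1,\sigma_2)$ is a model, it extends to an embedding of $\bb R$. By
uniqueness this embedding restricts to $\Phi_1$ and $\Phi_2$, which gives (A)
and (B).

For the converse it suffices to show, by induction on $n$, that
\[
\tr\big(\Phi_{i_1}(a_1)\cdots\Phi_{i_n}(a_n)\big)=\tau(a_1\cdots a_n)
\quad\text{whenever }a_j\in\bb{R_{i_j}}.
\]
This is clear for $n\le1$. Let $n\ge2$. Both sides are invariant under cyclic
permutations and additive in each letter. Splitting the letters, we may assume
that the graph of each is either contained in $R_3$ or disjoint from it. If two
cyclically adjacent letters have the same index, multiply them and use
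induction. If a letter lies in $\bb{R_3}$, then (A) lets us give it the index of
a neighbor and do the same. Otherwise a cyclic permutation of the sequence is
reduced, and both sides vanish.
\end{proof}

\begin{lemma}\label{L-glue}
For any embeddings $\Phi_i\colon\bb{R_i}\to\oI$, the set
\[
Q=\{g\in\bS:(\Phi_1,g\Phi_2g^{-1})\text{ is free}\}
\]
is $\wedge$-internal and has dimension $\mu(D)$.
\end{lemma}

\begin{proof}
Embeddings are isometric and $\bb R$ is separable, so $Q$ is defined by
countably many instances of (A) and (B). Enumerate them and write
$Q=\bigcap Q_k$ as in \eqref{E-zero}. Then $Q_k$ contains every $g$ that
satisfies the first $k$ instances with error less than $1/k$. Fix $k$ and
$0<\e<1/(2k)$. Let $K$ be the set of elements of $\bb{R_3}$ occurring in the
instances of (A) among the first $k$, and take a tower system from
Lemma~\ref{L-tower}. We will show that
\begin{equation}\label{E-bounds}
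\dim Q\le\mu(B)+\e\qquad\text{and}\qquad\dim Q_k\ge\mu(B).
\end{equation}
Letting $\e\to0$ and then $k\to\infty$ proves the lemma.

\smallskip
\emph{Columns.} Choose representatives $t^i_{\alpha j}\in\bb d$ of
$\Phi_i(t_{\alpha j})$, omitting $d$ from the notation. They satisfy the
relations of a tower system up to $o(d)$ points. After deleting $o(d)$ points
from their domains, we may assume that $t^i_{\alpha j}$ has a domain
$B^i_\alpha$ independent of $j$, that $t^i_{\alpha1}$ is the identity on
$B^i_\alpha$, and that the ranges are pairwise disjoint for each $i$. Deleting
$o(d)$ more points, we arrange that $|B^1_\alpha|=|B^2_\alpha|=m_\alpha$. Then
$m_\alpha/d\to\mu(B_\alpha)>0$. The sequences $(t^i_{\alpha j}x)_j$, for
$x\in B^i_\alpha$, are the columns of type $\alpha$ of a set
$V_i\subset\{1,\dots,d\}$, and $|V_1|=|V_2|=d-o(d)$.

\smallskip
\emph{Upper bound.} Let $g\in Q$. By (A), all but $o(d)$ points have the form
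$t^2_{\alpha j}x$, with $x\in B^2_\alpha$, and satisfy
$g(t^2_{\alpha j}x)=t^1_{\alpha j}(gx)$. A permutation for which at most $\e d$
points are exceptions to this is determined by the exceptional set, its values
on that set, and its values on $\bigcup B^2_\alpha$. There are at most
$2^d\,d^{\e d}\,d^{\sum m_\alpha}$ such permutations. This gives the first
inequality in \eqref{E-bounds}.

\smallskip
\emph{Lower bound.} Extend all matchings $V_2\to V_1$ to permutations by one
fixed bijection between the complements. They form a set $G_d\subset[d]$ of size
$\prod m_\alpha!$. By Stirling's formula, $G=\prod_\omega G_d$ has dimension
$\mu(B)$. Each $g\in G$ satisfies (A) on matrix units, hence on their orthogonal
sums, hence on $K$ with error less than $2\e<1/k$.

Now let $a\in\bb{R_i}$ have graph disjoint from $R_3$. Since $\tau(e^{-1}a)=0$
for every matrix unit $e$, a representative of $\Phi_i(a)$ sends only $o(d)$
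points of $V_i$ into their own column. Deleting $o(d)$ points, we obtain a
representative that is a partial permutation of $V_i$ and sends no point into
its own column. With these representatives, Lemma~\ref{L-match} shows that the
trace in each instance of (B) has average $O(1/d)$ over $G_d$. By Markov's
inequality, for almost all $d$, at least half of the elements of $G_d$ make this
trace at most $d^{-1/2}$ in all the instances of (B) among the first $k$. These
elements form an internal subset of $G$ that has dimension $\mu(B)$ and lies in
$Q_k$. This gives the second inequality in \eqref{E-bounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-free}]
Consider the $\wedge$-internal set
\[
Z=\{(\sigma_1,\sigma_2,g):g\in\bS,\ (\sigma_1,g\sigma_2g^{-1})\in M(F)\}.
\]
The change of variables
$(\sigma_1,\sigma_2,g)\mapsto(\sigma_1,g\sigma_2g^{-1},g)$ is a bijection for
each $d$, and it carries $Z$ onto $M(F)\times\bS$. Hence
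\[
\dim Z=s_\omega(R)+1.
\]
On the other hand, forgetting $g$ maps $Z$ into $M(F_1)\times M(F_2)$. By
Lemmas~\ref{L-free} and~\ref{L-glue}, the fiber over every point of this product
has dimension $\mu(D)$, and in particular is nonempty. Lemma~\ref{L-fiber} gives
\[
\dim Z=s_\omega(R_1)+s_\omega(R_2)+\mu(D).
\]
This includes the case where some $M(F_i)$ is empty, in which both sides are
$-\infty$.
\end{proof}

\end{document}
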